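\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Div}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\title{Scalar-Flat K\"ahler Metrics on Affine Bundles over $\CP^1$\\
via the Paneitz Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Honda's theorem that LeBrun's metric on $\mathscr O(-n)$ extends smoothly to the nearby
affine $\C$-bundles over $\CP^1$ as an ALE scalar-flat K\"ahler metric, so that every affine $\C$-bundle of negative
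degree carries such a metric. We write down approximate solutions explicitly and correct them by the implicit function
theorem on a compact orbifold, where the linearized equation is given by the Paneitz operator. Twistor spaces, Kuranishi
theory and Fredholm theory on non-compact manifolds are not used.
\end{abstract}

\section{Introduction}

Asymptotically locally Euclidean (ALE) K\"ahler metrics of zero scalar curvature were constructed on the minimal
resolution of $\C^2/\Gamma$ by Kronheimer~\cite{Kr} for $\Gamma\subset{\rm SU}(2)$, and by Calderbank--Singer~\cite{CS}
for cyclic $\Gamma\subset{\rm U}(2)$. For the group $\Z_n$ of scalar matrices the resolution is the line bundle
$\mathscr O(-n)$ over $\CP^1$, and an explicit ALE scalar-flat K\"ahler (SFK) metric on it is due to LeBrun~\cite{LB}.

This line bundle is the central fiber of a family $\mathscr A_n\to\C^{n-1}$ of affine $\C$-bundles. Let $u$ and $v=1/u$
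be the coordinates on the standard charts $U_0$ and $U_1$ of $\CP^1$. The fiber $A_t$ over $t=(t_1,\dots,t_{n-1})$ is
obtained by gluing $U_0\times\C$ to $U_1\times\C$ through
\begin{gather}\label{trans}
\zeta_0=u^{-n}\zeta_1+\sum_{l=1}^{n-1}t_lu^{-l}.
\end{gather}
The purpose of this article is to give a simple proof of the main theorem of Honda~\cite{Hon} and of its corollary.

\begin{Theorem}[Honda]\label{thm:0}
Let $n\ge1$. For all $t$ in a neighborhood $B$ of $0\in\C^{n-1}$ there is an ALE SFK metric $g_t$ on $A_t$, such that
$g_0$ is the LeBrun metric and the family $\{g_t\}$ is smooth on $\mathscr A_n|_B$.
\end{Theorem}

A more precise version is given as Theorem~\ref{thm:main}.

\begin{Corollary}[= Corollary~\ref{cor:all}]
There is an ALE SFK metric on every affine $\C$-bundle over $\CP^1$ whose degree is negative.
\end{Corollary}

Honda's proof takes place on the singular twistor space of the orbifold compactification of $\mathscr O(-n)$. It combines
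the cohomology computations of~\cite{HonCMP}, a comparison of three Kuranishi families, and Pontecorvo's
criterion~\cite{Pon} for the K\"ahler condition. Later Han--Viaclovsky~\cite{HV} gave an analytic proof, which applies to
small deformations of any ALE SFK surface and is the closest earlier work (see~\cite{HV2} for an outline). It rests on ALE
versions of Kuranishi theory, of gauge fixing and of the Kodaira--Spencer stability theorem, and on the Lockhart--McOwen
Fredholm theory~\cite{LMc} in weighted spaces. Both papers also prove versality results, which we do not treat here.

Like~\cite{HV}, we follow the scheme of LeBrun--Simanca~\cite{LSim} and solve for a K\"ahler potential. Two facts allow us
to do so without the above machinery. First, if the fiber coordinate of $A_t$ is measured from a suitable explicit smooth
section, then LeBrun's own formula defines a K\"ahler metric on $A_t$ whose scalar curvature has no term linear in $t$ and
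decays like $r^{-8}$ (Section~\ref{s:pre}). Second, the linearized equation is given by the conformally invariant Paneitz
operator, and $r^{-8}$ is exactly the decay which makes the error term bounded on the conformal compactification. So the
equation can be solved in an ordinary Sobolev space of a compact orbifold (Section~\ref{s:orb}).

Several ingredients are borrowed. The coincidence of the Paneitz and Lichnerowicz operators on SFK surfaces goes back, to
our knowledge, to Eastwood--Singer~\cite{ES}; see also~\cite{LSin}. Conformal invariance of related linear operators on ALE
spaces was exploited by Rollin--Singer~\cite{RS} and LeBrun--Maskit~\cite{LM}, and the determination of the kernel by means
of decaying holomorphic vector fields is the argument of~\cite{AP,LM}. Our contribution is the cancellation in
Proposition~\ref{prop:approx} and its use to transfer the nonlinear problem to the compactification.

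\section{Preliminary computations for affine bundles}\label{s:pre}

\subsection{Notation and convention}

For a complex structure $J$ we put $d^c\varphi=-\frac12d\varphi\circ J$, so that $dd^c=i\partial\bar\partial$. A K\"ahler
form $\omega$ on a surface has the metric $g=\omega(\cdot,J\cdot)$, which is scalar-flat if and only if the Ricci form
$\rho$ satisfies $\rho\wedge\omega=0$. In that case $\rho$ is anti-self-dual, and with $\Delta=\Div\nabla$ we have
\begin{gather}\label{traces}
dd^c\varphi\wedge\omega=\tfrac14(\Delta\varphi)\,\omega^2,\qquad
dd^c\varphi\wedge\rho=-\tfrac14\langle\Ric,\nabla^2\varphi\rangle\,\omega^2.
\end{gather}

Let $(X,J)$ be the total space of $\mathscr O(-n)$, with fiber coordinate $\xi$ over $U_0$. We identify the complement of
the zero section with $(\C^2\setminus\{0\})/\Z_n$ by $(u,\xi)=(z_2/z_1,z_1^n)$, and put
\begin{gather*}
h=(1+|u|^2)^n,\qquad s=h|\xi|^2=|z|^{2n},\qquad
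\kappa=dd^c\log(1+|u|^2),\qquad \theta=\frac{d^cs}{ns}=d^c\log|z|^2.
\end{gather*}
Thus $s$ and $\kappa$ are smooth on $X$, and $d\theta=\kappa$ off the zero section. The round metric of $S^3$ is
$\theta^2+g_{\rm FS}$, where $g_{\rm FS}=|du|^2/(1+|u|^2)^2$. A prime means $d/ds$.

For a smooth tensor $T$ we write $T=O(r^{-k})$ if, for every $j\ge 0$, the $j$-th derivatives of its components in the
coordinates $z$ are bounded by $C_j|z|^{-k-j}$ near infinity. A metric on $X$ which equals $2|dz|^2+O(r^{-2})$ is ALE of
order two.

\subsection{The LeBrun metric}\label{ss:LB}

Define functions $\tau\ge1$, $r$ and $f$ of $s\ge0$ by
\begin{gather*}
s=(\tau-1)(\tau+n-1)^{n-1},\qquad r=\sqrt\tau,\qquad f=\frac{\tau-1}{ns}=\frac1n(\tau+n-1)^{1-n}.
\end{gather*}
They are smooth because $ds/d\tau=n\tau(\tau+n-1)^{n-2}>0$. The K\"ahler form of the LeBrun metric is
\begin{gather}\label{omega}
\omega=\kappa+d(f\,d^cs)=d(\tau\theta).
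\end{gather}
Along the zero section it equals $\kappa+fh\,i\,d\xi\wedge d\bar\xi>0$, and elsewhere its metric is
\begin{gather}\label{g}
g=2\big(V^{-1}dr^2+r^2(V\theta^2+g_{\rm FS})\big),\qquad V=(1-r^{-2})\big(1+(n-1)r^{-2}\big).
\end{gather}
Squaring~\eqref{omega} gives
\begin{gather}\label{vol}
\omega^2=\frac2{n^2}\left(\frac{1+|u|^2}{\tau+n-1}\right)^{n-2}i\,du\wedge d\bar u\wedge i\,d\xi\wedge d\bar\xi.
\end{gather}
As $(\log(\tau+n-1))'=f/\tau$, the Ricci form is
\begin{gather}\label{rho}
\rho=(n-2)\big(d(\tau^{-1}f\,d^cs)-\kappa\big)=(2-n)\,d(\tau^{-1}\theta).
\end{gather}
Since $d(\tau^{-1}\theta)\wedge d(\tau\theta)=0$, the metric is scalar-flat. Near infinity $\tau/|z|^2$ is a smooth
function of $|z|^{-2}$ with value $1$ at $0$. Hence
\begin{gather*}
g=2|dz|^2+O(r^{-2}),\qquad \rho=O(r^{-4}),\qquad f=O(r^{2-2n}).
\end{gather*}
If $n=1$ the family $\mathscr A_n$ consists of $X$ alone, and Theorem~\ref{thm:0} is proved. So we assume $n\ge2$ from now
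on. The symbols $\nabla$, $\Delta$ and $|\cdot|$ on $X$ refer to $g$.

\subsection{Approximate solutions on the affine bundles}\label{ss:approx}

We first choose a smooth section of $A_t$. For $1\le l\le n-1$ put
\begin{gather*}
I_l(x)=c_l\int_0^x\frac{\lambda^{l-1}\,d\lambda}{(1+\lambda)^n},
\end{gather*}
where $c_l>0$ is determined by $I_l(\infty)=1$. Then $I_l(x)/x^l$ is smooth at $0$, and the substitution
$\lambda\mapsto1/\lambda$ shows $I_l(x)+I_{n-l}(1/x)=1$. Therefore
\begin{gather*}
\sigma_0=\sum_lt_lu^{-l}I_l(|u|^2),\qquad \sigma_1=-\sum_lt_lv^{l-n}I_{n-l}(|v|^2)
\end{gather*}
are smooth on $U_0$ and $U_1$ respectively and satisfy~\eqref{trans}. Translation by this section, namely
$\zeta_0=\xi+\sigma_0(u)$, is a diffeomorphism $\C^{n-1}\times X\to\mathscr A_n$. We use it to write $A_t=(X,J_t)$, and we
denote by $d^c_t$ the operator $d^c$ of $J_t$.

We have $\bar\partial\sigma_0=h^{-1}\bar q\,d\bar u$, where $q(u)=\sum_lc_l\bar t_lu^{l-1}$. The reason for our choice of
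the section is that the $1$-form
\begin{gather}\label{nu}
\nu=\xi\,q(u)\,du=\sum_lc_l\bar t_l\,z_1^{n-1-l}z_2^{l-1}\,(z_1dz_2-z_2dz_1)
\end{gather}
on $X$ is $J$-holomorphic. The $(1,0)$-forms of $J_t$ are spanned by $du$ and $d\xi+\bar\partial\sigma_0$, so
\begin{gather}\label{Jt}
J_t-J=2i\,\bar\partial\sigma_0\otimes\partial_\xi+\text{conj.}
=2i\,s^{-1}\bar\nu\otimes\xi\partial_\xi+\text{conj.}
\end{gather}
Since $ds(\xi\partial_\xi)=s$, it follows that
\begin{gather*}
d^c_ts=d^cs+\beta,\qquad\text{where}\quad\beta=i(\nu-\bar\nu).
\end{gather*}
The tensors $J_t-J$ and $\beta$ are real linear in $t$, and by homogeneity in $z$ they satisfy $J_t-J=O(r^{-n})$ and
$\beta=O(r^{n-1})$.

Now we replace $d^c$ by $d^c_t$ in~\eqref{omega} and~\eqref{rho}:
\begin{align*}
\omega_t&:=\kappa+d(f\,d^c_ts)=\omega+d(f\beta),\\
\rho_t&:=(n-2)\big(d(\tau^{-1}f\,d^c_ts)-\kappa\big)=\rho+(n-2)\,d(\tau^{-1}f\beta).
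\end{align*}
These are closed $(1,1)$-forms on $A_t$, because the projection to $\CP^1$ is $J_t$-holomorphic and $f$, $\tau$ are
functions of $s$. They satisfy $\omega_t-\omega=O(r^{-n})$ and $\rho_t-\rho=O(r^{-n-2})$. Formula~\eqref{vol} is unchanged
when $d\xi$ is replaced by $d\zeta_0$. Hence $\rho_t$ is $-dd^c_t\log$ of the density of $\omega^2$ in the holomorphic
coordinates $(u,\zeta_0)$, and any K\"ahler form $\chi$ on $A_t$ has the Ricci form
\begin{gather}\label{ricci}
\rho_t-dd^c_t\log(\chi^2/\omega^2).
\end{gather}

\begin{Proposition}\label{prop:approx}
The $4$-forms $\omega_t^2-\omega^2$ and $\rho_t\wedge\omega_t$ are homogeneous quadratic polynomials in $(t,\bar t)$, and
\begin{gather*}
\omega_t^2-\omega^2=O(r^{-6}),\qquad \rho_t\wedge\omega_t=O(r^{-8}).
\end{gather*}
\end{Proposition}

\begin{proof}
For any function $b(s)$, the form $d(b\beta)=b'ds\wedge\beta+b\,d\beta$ has zero wedge product with the $(1,1)$-forms
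$\kappa$ and $ds\wedge\theta$ of $(X,J)$. Indeed $d\beta$ is of type $(2,0)+(0,2)$ since $\nu$ is holomorphic, while
$\beta\wedge\kappa=0$ and $ds\wedge ds=0$. Off the zero section, $\omega$ and $\rho$ are pointwise combinations of $\kappa$
and $ds\wedge\theta$. So all cross terms vanish, and
\begin{gather*}
\omega_t^2-\omega^2=\big(d(f\beta)\big)^2=O(r^{-2n}),\qquad
\rho_t\wedge\omega_t=(n-2)\,d(\tau^{-1}f\beta)\wedge d(f\beta)=O(r^{-2n-2}).
\end{gather*}
This proves the assertion for $n\ge3$. If $n=2$ the second form is zero. For the first one, \eqref{nu} gives
$ds\wedge\beta\wedge d\beta=2s\,d\nu\wedge d\bar\nu=s(d\beta)^2$, and so $(d(f\beta))^2=(sf^2)'(d\beta)^2$. Here
$d\beta=O(1)$ and $(sf^2)'=\frac14\tau^{-1}(\tau+1)^{-2}=O(r^{-6})$.
\end{proof}

\section{Computations on the conformal compactification}\label{s:orb}

\subsection{Some generalities on the Paneitz operator}

We recall three classical facts.

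(a) The Paneitz operator of a Riemannian $4$-manifold,
\begin{gather*}
P_g\varphi=\Delta^2\varphi+\Div\big(2\Ric(\nabla\varphi)-\tfrac23\Scal\cdot\nabla\varphi\big),
\end{gather*}
is formally self-adjoint, and the $4$-form $(P_g\varphi)\,dv_g$ depends only on $\varphi$ and the conformal class of
$g$~\cite{Pan}.

(b) On a K\"ahler manifold let $\mathcal D\varphi$ be the $J$-anti-invariant part of $\nabla^2\varphi$. It vanishes if and
only if $\nabla\varphi$ is the real part of a holomorphic vector field, and it satisfies Lichnerowicz's identity
$2\Div\mathcal D\varphi=\nabla\Delta\varphi+2\Ric(\nabla\varphi)$ (see~\cite[Chapter~2]{Be}). On an SFK surface
$\Div\Ric=0$, and therefore
\begin{gather}\label{PL}
P_g\varphi=\Delta^2\varphi+2\langle\Ric,\nabla^2\varphi\rangle=2\Div\Div\mathcal D\varphi.
\end{gather}

(c) On a compact Riemannian orbifold, let $P$ be a formally self-adjoint operator with smooth coefficients and leading term
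$\Delta^2$, and let $2\le p<\infty$. Then the kernel of $P\colon W^{4,p}\to L^p$ consists of smooth functions, and the
image consists of the functions which are $L^2$-orthogonal to the kernel. This is the usual Fredholm
alternative~\cite[Appendix]{Be}. Its proof uses only G{\aa}rding's inequality, Rellich's lemma and interior regularity, and
on an orbifold these are applied in uniformizing charts, as in~\cite{Ba}.

\subsection{The linearized equation}

Put $y=z/(r|z|)$, so that $|y|=1/r$, and let $\hat X=X\cup\{\infty\}$ be the compact orbifold obtained by adding the point
$y=0$. By~\eqref{g} the metric $\hat g=r^{-4}g$ satisfies
\begin{gather*}
\tfrac12\hat g=|dy|^2+\frac{V^{-1}-1}{|y|^2}\big(|y|\,d|y|\big)^2+\frac{V-1}{|y|^2}\big(|y|^2\theta\big)^2.
\end{gather*}
Here $V$ is a polynomial in $|y|^2$ with constant term $1$, and $|y|\,d|y|+i|y|^2\theta=\bar y_1dy_1+\bar y_2dy_2$. Hence
$\hat g$ is a smooth orbifold metric on $\hat X$.

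Fix $4<p<\infty$. We write $L^p$ for $L^p(\hat X,dv_{\hat g})$, where $dv_{\hat g}=r^{-8}dv_g$, and put
\begin{gather*}
\mathscr W=\{\varphi\in W^{4,p}(\hat X)\mid\varphi(\infty)=0\},\qquad
\mathscr L=\{w\,dv_{\hat g}\mid w\in L^p\},
\end{gather*}
all functions being real. Thus a $4$-form $T$ on $X$ lies in $\mathscr L$ exactly when $r^8|T|\in L^p$. Let
$\mathscr L_0\subset\mathscr L$ be the subspace of forms with integral zero.

\begin{Lemma}\label{lem:decay}
For $\varphi\in\mathscr W$ we have
\begin{gather*}
\sum_{j=0}^3\sup_X r^{j+2}|\nabla^j\varphi|+\big\|r^6|\nabla^4\varphi|\big\|_{L^p}\le C\|\varphi\|_{W^{4,p}}.
\end{gather*}
\end{Lemma}

\begin{proof}
By the Sobolev embedding $W^{4,p}\subset C^3$, it is enough to work near $y=0$. There $\varphi$ is $\Z_n$-invariant with
$n\ge2$, so its gradient vanishes at $y=0$. Hence $|\varphi|/|y|^2$ and $|\partial_y\varphi|/|y|$ are bounded by
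$C\|\varphi\|_{W^{4,p}}$. As $y=O(r^{-1})$, the chain rule gives
$r^{j+2}|\nabla^j\varphi|\le C\sum_{k=1}^j|y|^{k-2}|\partial_y^k\varphi|$ for $j\ge1$, and the lemma follows.
\end{proof}

\begin{Proposition}\label{prop:iso}
The map $\varphi\mapsto(P_g\varphi)\,dv_g$ is an isomorphism $\mathscr W\to\mathscr L_0$.
\end{Proposition}

\begin{proof}
By (a) this map is $\varphi\mapsto(P_{\hat g}\varphi)\,dv_{\hat g}$. By (c) it suffices to show that the kernel of
$P_{\hat g}$ consists of the constants. Let $\varphi$ be in the kernel, with $\varphi(\infty)=0$. Then $P_g\varphi=0$ on
$X$. We multiply~\eqref{PL} by $\varphi$ and integrate by parts twice over $\{r\le R\}$. The boundary terms are at most
$CR^{-4}$ by Lemma~\ref{lem:decay}, so $\mathcal D\varphi=0$. Thus $\nabla\varphi$ is the real part of a holomorphic vector
field. The lift of this field to $\C^2\setminus\{0\}$ extends to $\C^2$ by Hartogs' theorem, and its components tend to
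zero at infinity. So it vanishes by Liouville's theorem, and $\varphi=0$.
\end{proof}

\subsection{Deformations of the LeBrun metric}

For $(t,\varphi)$ near the origin of $\C^{n-1}\times\mathscr W$ we put
\begin{gather*}
\chi=\omega_t+dd^c_t\varphi,\qquad F=\log(\chi^2/\omega^2),\qquad N(t,\varphi)=(\rho_t-dd^c_tF)\wedge\chi.
\end{gather*}
By Lemma~\ref{lem:decay} the pair $(J_t,\chi)$ is uniformly close to $(J,\omega)$, so $\chi$ is a positive closed
$(1,1)$-form on $A_t$. By~\eqref{ricci}, the SFK equation for $\chi$ is $N(t,\varphi)=0$.

\begin{Proposition}\label{prop:N}
$N$ is a smooth map from a neighborhood of the origin in $\C^{n-1}\times\mathscr W$ to $\mathscr L_0$. It vanishes at the
origin, and its derivative there is $(t,\varphi)\mapsto-\frac14(P_g\varphi)\,dv_g$.
\end{Proposition}

\begin{proof}
We only have to count powers of $r$. For this let $E_k$ be the Banach space of tensors (of a given type) with finite norm
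\begin{gather*}
\sup_X\big(r^k|T|+r^{k+1}|\nabla T|\big)+\big\|r^{k+2}|\nabla^2T|\big\|_{L^p}.
\end{gather*}
As $\hat X$ has finite volume, $E_k$ contains the tensors which are $O(r^{-k})$, and by the Leibniz rule multiplication
$E_k\times E_l\to E_{k+l}$ is bounded. By Lemma~\ref{lem:decay} the maps $\varphi\mapsto\nabla\varphi\in E_3$ and
$\varphi\mapsto\nabla^2\varphi\in E_4$ are bounded on $\mathscr W$. By Section~\ref{ss:approx}, $\omega_t-\omega\in E_2$
and $\rho_t\in E_4$ are affine in $t$, and for any function $w$
\begin{gather}\label{ddc}
dd^c_tw-dd^cw=-\tfrac12d\big(dw\circ(J_t-J)\big)=O(r^{-2})*\nabla^2w+O(r^{-3})*\nabla w,
\end{gather}
where $*$ denotes a contraction and the coefficients are linear in $t$. Let us call a map of $(t,\varphi)$ to a Banach
space a \emph{remainder} if it is smooth and vanishes at the origin together with its first derivative.

In the expansion
\begin{gather*}
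\chi^2-\omega^2=2\omega\wedge dd^c\varphi+(\omega_t^2-\omega^2)
+2(\omega_t\wedge dd^c_t\varphi-\omega\wedge dd^c\varphi)+(dd^c_t\varphi)^2,
\end{gather*}
the last three terms are remainders in $E_6$, by Proposition~\ref{prop:approx} and~\eqref{ddc}. Moreover, for small
$w\in E_4$ the power series of $\log(1+w)-w$ converges in $E_8\subset E_6$. Hence by~\eqref{traces}
\begin{gather*}
F=\tfrac12\Delta\varphi+G,\qquad\text{where $G$ is a remainder in $E_6$.}
\end{gather*}
In particular $F$ is a smooth map to $E_4$. Now we write
\begin{align*}
N(t,\varphi)={}&\big(\rho\wedge dd^c\varphi-\tfrac12dd^c\Delta\varphi\wedge\omega\big)
+\rho_t\wedge\omega_t+(\rho_t\wedge dd^c_t\varphi-\rho\wedge dd^c\varphi)\\
&-dd^cG\wedge\omega-dd^cF\wedge(\chi-\omega)-(dd^c_tF-dd^cF)\wedge\chi.
\end{align*}
By~\eqref{traces} and~\eqref{PL} the first term is $-\frac18(P_g\varphi)\,\omega^2=-\frac14(P_g\varphi)\,dv_g$, which is a
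bounded linear map to $\mathscr L$. The other five terms are remainders in $\mathscr L$. For the second term this is
Proposition~\ref{prop:approx}. The third consists of products of two elements of $E_4$. For the fourth we use
$r^8|\nabla^2G|\in L^p$. For the last two we use $r^6|\nabla^2F|$, $r^5|\nabla F|\in L^p$, together with
$\chi-\omega\in E_2$ and~\eqref{ddc}.

It remains to see that $N$ has integral zero. We have $\chi=\omega+d\gamma_1$ and $\rho_t-dd^c_tF=\rho+d\gamma_2$, where
\begin{gather*}
\gamma_1=f\beta+d^c_t\varphi,\qquad\gamma_2=(n-2)\tau^{-1}f\beta-d^c_tF,
\end{gather*}
and $|\gamma_1|\le Cr^{-1}$, $|\gamma_2|\le Cr^{-4}$. Since $\rho\wedge\omega=0$, we obtain
$N=d(\rho\wedge\gamma_1+\gamma_2\wedge\chi)$. The $3$-form on the right is continuous, locally $W^{1,p}$, and bounded by
$Cr^{-4}$. So by Stokes' theorem $\big|\int_{r\le R}N\big|\le C/R$.
\end{proof}

We can now prove Theorem~\ref{thm:0} in the following form.

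\begin{Theorem}\label{thm:main}
There are a neighborhood $B$ of $0\in\C^{n-1}$ and a smooth function $(t,x)\mapsto\varphi_t(x)$ on $B\times X$, with
$\varphi_0=0$, such that $\omega_t+dd^c_t\varphi_t$ is the K\"ahler form of an SFK metric $g_t$ on $A_t$ which is ALE of
order two.
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:iso} and~\ref{prop:N} and the implicit function theorem, there is a smooth map
$t\mapsto\varphi_t$ from a ball $B$ to a small ball in $\mathscr W$, with $\varphi_0=0$ and $N(t,\varphi_t)=0$. The
corresponding $\chi$ and $F$ satisfy
\begin{gather}\label{system}
dd^c_tF\wedge\chi=\rho_t\wedge\chi,\qquad(\omega_t+dd^c_t\varphi_t)^2=e^F\omega^2.
\end{gather}

The rest is interior regularity for second order equations~\cite[Chapters~6 and~9]{GT}. Take $x\in X$, put $R=r(x)$, and
work on a ball of fixed small radius about $x$ for the metric $R^{-2}g$. In suitable coordinates on this ball $J_t$,
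$R^{-2}\omega$, $R^{-2}\omega_t$ and $\rho_t$ are bounded with all derivatives, and $R^{-2}\chi$ is uniformly positive.
Here and below the bounds are independent of $x$ and $t$. By Lemma~\ref{lem:decay}, $\psi=R^{-2}\varphi_t$ satisfies
$|\psi|\le CR^{-4}$ and $\|\psi\|_{W^{4,p}}\le CR^{-4+4/p}$ on this ball. So $\psi$ is bounded in $C^{3,a}$, where
$a=1-4/p$.

Suppose that $\psi$ is bounded in $C^{k,a}$ for some $k\ge3$. The first equation of~\eqref{system} is a linear uniformly
elliptic equation for $F\in W^{2,p}$, with coefficients and right-hand side bounded in $C^{k-2,a}$. So $F$ is bounded in
$C^{k,a}$ on a smaller ball. Differentiating the second equation once gives equations of the same kind for the first
derivatives of $\psi$, so $\psi$ is bounded in $C^{k+1,a}$ on a still smaller ball. Thus $\varphi_t$ is smooth and $\psi$
is bounded in every $C^k$. By interpolation,
\begin{gather*}
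\|\psi\|_{C^k}\le C_k\|\psi\|_{C^0}^{3/4}\|\psi\|_{C^{4k}}^{1/4}\le C_k'R^{-3}.
\end{gather*}
This means $\varphi_t=O(r^{-1})$. Hence $\chi=\omega+O(r^{-2})$, and $g_t=\chi(\cdot,J_t\cdot)=2|dz|^2+O(r^{-2})$.

Finally, the derivatives of $\varphi_t(x)$ in $x$ alone are locally bounded on $B\times X$ by the above. So are the
derivatives in $t$ alone, since $t\mapsto\varphi_t\in C^0(\hat X)$ is smooth. Thus in local coordinates the constant
coefficient elliptic operator $\Delta_t^m+\Delta_x^m$ sends $\varphi_t(x)$ to a locally bounded function for every $m$.
Therefore $\varphi_t(x)$ is smooth on $B\times X$.
\end{proof}

The degree of an affine $\C$-bundle over $\CP^1$ is the degree of the line bundle given by the linear parts of its
transition functions. Equivalently, it is minus the self-intersection number of the section at infinity.

\begin{Corollary}\label{cor:all}
There is an ALE SFK metric on every affine $\C$-bundle over $\CP^1$ whose degree is negative.
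\end{Corollary}

\begin{proof}
An affine bundle of degree $-n<0$ is a torsor under $\mathscr O(-n)$, so it is determined by a class in
$H^1(\CP^1,\mathscr O(-n))$. This group has the \v Cech basis $u^{-1},\dots,u^{1-n}$, and hence the bundle is isomorphic to
some $A_t$. (If $n=1$ it is $\mathscr O(-1)$, which was treated in Section~\ref{ss:LB}.) Multiplying $\zeta_0$ and
$\zeta_1$ by $c\in\C^*$ gives $A_t\simeq A_{ct}$, and $ct\in B$ for small $c$.
\end{proof}

\begin{Remark}
Since $\partial_tN(0,0)=0$, we have $\|\varphi_t\|_{W^{4,p}}\le C|t|^2$. So the explicit forms $\omega_t$ describe the SFK
family to first order in $t$. The family is also equivariant. By~\eqref{nu} and~\eqref{Jt}, the action of ${\rm U}(2)$ on
$X$ permutes the pairs $(J_t,\omega_t)$ through a linear action on $t$, and it preserves $\omega$ and $\hat g$. By the
uniqueness part of the implicit function theorem, for small $t$ the metric $g_t$ is invariant under the stabilizer of $t$.
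On the $l$-th coordinate axis this stabilizer contains the matrices ${\rm diag}(a,b)$ with $a^{n-l}b^l=1$. Thus we also
obtain ${\rm U}(1)$-invariant deformations along the axes, as in~\cite{Hon}.
\end{Remark}

\end{document}
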